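\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sd}{\mathsf{s}}

\title[Gravitating particles at positive density]{Gravitating particles at
positive density: the infinite volume limit of the cosmological $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Newton's equations are considered for infinitely many particles in $\Rd$ with
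random homogeneous initial data, e.g., Poissonian ones. The pair force is bounded,
may be purely attractive, and may decay as slowly as gravity. The relative motion
is shown to exist almost surely on a non-random time interval, to be unique in a
class of tempered solutions, and to be the limit of the motions in periodic boxes.
For softened gravity in a universe with a positive cosmological constant, this
holds for all times if the particle mass is small enough. The system then breaks up
into finite groups that recede from each other.
\end{abstract}
\maketitle

\section{Introduction}

An infinite system of mutually attracting bodies filling the space with positive
density is the basic model of Newtonian cosmology. In computations it is replaced
by finitely many bodies in a periodic box, and the force is softened at short
distances, see \cite{Joyce}. It is then presumed that the motion has a limit as the
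box grows.

The force in a given infinite configuration has long been understood, see
\cite{Chandra,Kiessling}. By studying the distribution of force differences,
Gabrielli, Joyce, Marcos and Sicard \cite{GJMS}, see also \cite{GJ}, concluded that
the relative motion of an infinite uniform system should be well defined for
bounded pair forces decaying at least like $|x|^{1-d}$. Gravity is the marginal
case. Their arguments do not construct the trajectories. To our knowledge, for
gravity in dimension $d\geq2$ and Poissonian data this has not been done on any
time interval.

The rigorous theory of infinite Newtonian systems begins with Lanford's theorem
\cite{Lanford} for $d=1$; the one-dimensional Coulomb case is treated in \cite{MP}.
Non-equilibrium dynamics was constructed in \cite{FD} for $d=2$ and in \cite{CMP}
for $d=3$, and then extended to potentials with integrable tails in \cite{BPY,CMS}.
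These four works rest on superstability, which makes the local energy control the
local number of particles. The gravitational potential is neither stable nor
integrable. For continuous gravitating matter, there are global results for
periodic data \cite{BRR,RR} and for data of infinite mass whose density decays at
infinity \cite{CM}.

In this work, we construct the dynamics for smooth bounded forces in the whole
range of decay proposed in \cite{GJMS}, the marginal case included, in every
dimension and with no assumption on the sign. We study the equations
\begin{equation}\label{Newton}
\ddot x_i=\sum_j f(t,x_i-x_j),\qquad x_i(0)=q_i,\quad \dot x_i(0)=v_i,
\end{equation}
where the dependence on $t$ accounts for the expansion of the universe. The main
result (Theorem \ref{Th1}) gives existence, uniqueness and convergence of the
periodic approximations. For an arbitrary coupling it applies on a bounded time
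interval. For an exponentially expanding universe and a small particle mass it
applies for all times (Corollary \ref{Co}).

The difficulty is present however short the time interval is. A Poisson
configuration contains arbitrarily heavy clumps, each size occurring with positive
density. A heavy clump collapses almost at once, may eject fast particles, and
distorts its surroundings through the long-range force. One has to show that these
events do not trigger each other. To this end we call a particle bad at scale $R$
if it has left the trajectory prescribed by the forces of range larger than $R$, or
if the tides of these forces have become too strong. We prove that the number of
particles leaving their trajectories is bounded \emph{linearly} by the time that
bad particles have spent nearby, with a coefficient that is a small power of $R$
(Proposition \ref{Main}). The bound makes no reference to the speeds of the bad
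particles, and it reproduces itself in passing from a scale of order $(\log R)^2$
to $R$. It replaces the energy estimate. The hierarchy of rare defects is in the
spirit of \cite{FS,Gacs}. The final comparison of approximations under a
logarithmic density bound follows the scheme of \cite{Lanford,CMP}, with weights
adapted to the long-range force.

Section \ref{S2} describes the initial data. The model and the results, Theorems
\ref{Th1} and \ref{Th2}, are given in Section \ref{S3}. The two theorems are proved
in Sections \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

We write $\langle x\rangle=1+|x|$, denote closed balls by $B(x,r)$, and fix
\[
\sigma=\frac1{100d},\qquad c_0=\frac1{100}.
\]
A \emph{scale} is a number $2^k$, $k\in\mathbb N$. Sums over $\ell$ or $m$ run over
scales. The notation $A\lesssim A'$ means $A\leq CA'$.

The initial datum is a random configuration $\omega=\{(q_i,v_i)\}$ of positions and
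velocities with the following properties.
\begin{itemize}
\item[(I1)] Its law is invariant under $\mathbb Z^d$, and the mean number of
particles in $[0,1)^d$ is one.
\item[(I2)] For some $r_0$, its restrictions to any two sets at distance larger
than $r_0$ are independent.
\item[(I3)] $\EE\exp\big(\kappa\sum_{q_i\in[0,1)^d}(1+|v_i|)\big)\leq2$ for some
$\kappa>0$.
\end{itemize}
Examples are the Poisson process and the lattice with bounded i.i.d.\
displacements, with zero or i.i.d.\ Maxwellian velocities. For a scale $L$, let
$\omega^L$ be the $L\mathbb Z^d$-periodic extension of the restriction of $\omega$
to $[-L/2,L/2)^d$. We regard it as an infinite configuration.

\begin{definition}
A dyadic cube of side $h$ is \emph{balanced} if the number of $q_i$ in it differs
from $h^d$ by at most $h^{d-3\sigma}$. Let $h(\ell)$ be the largest scale not
exceeding $\ell^{1-2\sigma}$. A point $q$ is \emph{$\ell$-balanced} if all dyadic
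cubes of side $h(\ell)$ meeting $B(q,100\ell)$ are balanced. For $\omega^L$ and
$h(\ell)\geq L$, we require instead that all dyadic cubes of side $L/2$ be
balanced.
\end{definition}

The number of particles in a cube is a sum of boundedly many sums of independent
variables. By Bernstein's inequality, a cube of side $h$ is unbalanced with
probability at most $C\exp(-ch^{d-6\sigma})$. For $\omega^L$ this holds if
$h\leq L/2$. Since $(d-6\sigma)(1-2\sigma)>d-0.08$, for large $\ell$ and every set
$Q$ of diameter at most $10d\ell$ we have
\begin{equation}\label{Bern}
\PP(\text{some point of $Q$ is not $\ell$-balanced})\leq\exp(-\ell^{\,d-0.1}).
\end{equation}
For $\omega^L$ we assume here that $h(\ell)\leq L/2$.

\begin{lemma}\label{Riem}
If $q$ is $\ell$-balanced, then $B(q,100\ell)$ contains $\lesssim\ell^d$ points
$q_j$. Moreover, for every $C^1$ function $\varphi$ supported in this ball and
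having zero integral,
\[
\Big|\sum_j\varphi(q_j)\Big|\lesssim\ell^{\,d+1-2\sigma}\|\nabla\varphi\|_\infty .
\]
\end{lemma}
\begin{proof}
Put $h=h(\ell)$. Each relevant cube contains $ch^d+O(h^{d-3\sigma})$ points, with
the same $c\leq2$ for all cubes. This gives the first claim. Replacing $\varphi$ on
each cube by its mean costs $\lesssim\ell^dh\|\nabla\varphi\|_\infty$. What remains
is $\lesssim h^{-3\sigma}\ell^d\|\varphi\|_\infty$. Finally,
$h^{-3\sigma}\lesssim\ell^{-2\sigma}$ and
$\|\varphi\|_\infty\lesssim\ell\|\nabla\varphi\|_\infty$.
\end{proof}

Time will range over $[0,1)$. Set
\[
\gamma(t)=(1-t)^{-3/2},\qquad (Vg)(t)=\int_0^t(t-s)\gamma(s)g(s)\,ds .
\]
Then $V1\leq2$, and $Vg$ is nondecreasing if $g\geq0$. The function
$E_M(t)=\exp\big(4M(1-(1-t)^{1/4})\big)$ satisfies $E_M''\geq M^2\gamma E_M$. Hence
\begin{equation}\label{EM}
1+M^2VE_M\leq E_M\leq e^{4M}.
\end{equation}
By iteration and \eqref{EM} with $M=\sqrt\lambda$, for a locally bounded $y\geq0$
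and a nondecreasing $z$,
\begin{equation}\label{Gron}
y\leq z+\lambda Vy\quad\Longrightarrow\quad y\leq e^{4\sqrt\lambda}z .
\end{equation}

\section{The Results}\label{S3}

The pair force $f:[0,1)\times\Rd\to\Rd$ is odd in $x$, and it is continuous
together with its $x$-derivatives up to order three. We assume that
\begin{align}
|\nabla^kf(t,x)|&\leq\Gamma\gamma(t)|x|^{1-d-k}, &&|x|\geq1,\quad 0\leq k\leq3,
\label{F1}\\
|f(t,x)|&\leq\eta\gamma(t), &&x\in\Rd. \label{F2}
\end{align}
Here $\Gamma$ is arbitrary and $\eta\leq1$ will be small. A time-independent force
satisfying \eqref{F1} is brought to this form by rescaling a short time interval to
$[0,1)$. The singular factor $\gamma$ will allow us to map an infinite interval of
cosmic time onto $[0,1)$.

Fix a smooth radial $\chi:\Rd\to[0,1]$ that equals $1$ on $B(0,1/2)$ and is
supported in $B(0,1)$. Put $f_{\leq\ell}(t,x)=\chi(x/\ell)f(t,x)$ and, for
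$\ell\geq4$, $f_\ell=f_{\leq\ell}-f_{\leq\ell/2}$. The function $f_\ell$ and its
derivatives are supported in $B(0,\ell)$, have zero integrals, and satisfy
\begin{equation}\label{fl}
|\nabla^kf_\ell|\lesssim\gamma\,\ell^{1-d-k},\qquad 0\leq k\leq3 .
\end{equation}
Given trajectories $x_j$, we set $F_\ell(t,y)=\sum_jf_\ell(t,y-x_j(t))$. We define
$F_{\leq\ell}$ likewise and put $F_{>\ell}=\sum_{m>\ell}F_m$. As in
\cite{Kiessling,GJMS}, the sum in \eqref{Newton} is understood through a symmetric
cutoff, and only the relative motion is considered.

\begin{definition}\label{Sol}
A \emph{solution} on $[0,T]$, $T<1$, is a family $x_i\in C^2([0,T])$ that takes the
initial values in \eqref{Newton} and satisfies
\begin{equation}\label{Rel}
\ddot x_i-\ddot x_k=\lim_{\ell\to\infty}
\big(F_{\leq\ell}(t,x_i)-F_{\leq\ell}(t,x_k)\big)\qquad\text{for all }i,k.
\end{equation}
It is \emph{tempered} if there are $K$, $\varkappa<1$ and $\nu<2$ such that, for
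all $t\leq T$, all $i$, $y\in\Rd$ and $\varrho\geq1$,
\[
|x_i(t)-q_i|\leq K\langle q_i\rangle^\varkappa,\qquad
\#\{j:x_j(t)\in B(y,\varrho)\}\leq K\big(\varrho^d+\log^\nu(2+|y|)\big).
\]
Solutions with the same differences $x_i-x_k$ are identified.
\end{definition}

For periodic positions, a comparison of Riemann sums with integrals gives
\begin{equation}\label{Per}
|F_\ell|+|\nabla F_\ell|+\ell|\nabla^2F_\ell|\leq C(\omega^L)\,\gamma/\ell .
\end{equation}
The bound on the first term follows from that on the gradient, applied to the
periodization of $f_\ell$, which is odd. Thus, for the datum $\omega^L$,
\eqref{Newton} is a finite system with a bounded Lipschitz right-hand side on each
$[0,T]$. We denote its solution on $[0,1)$ by $x^L$. For gravity, this is the usual
periodic $N$-body problem.

\begin{theorem}\label{Th1}
There is $\eta=\eta(d,\Gamma,r_0,\kappa)>0$ such that, under (I1)--(I3), \eqref{F1}
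and \eqref{F2}, the following holds almost surely. For every $T<1$, there is a
unique tempered solution $x$ on $[0,T]$. Moreover, with some $\delta=\delta(d)>0$
and for all sufficiently large scales $L$,
\[
\max_{|q_i|,|q_k|\leq L^\delta}\ \sup_{t\leq T}
\big|(x^L_i-x^L_k)-(x_i-x_k)\big|\leq L^{-\delta}.
\]
\end{theorem}

The constants in Theorem \ref{Th1} may deteriorate as $T\to1$, since no bound on
$\nabla f$ near $x=0$ is assumed there. The next statement describes this limit.

\begin{theorem}\label{Th2}
Under the same assumptions, almost surely, for every $k$ there is $K$ such that
\[
\sup_{t<1}|x_i(t)-x_k(t)-(q_i-q_k)|\leq K\langle q_i-q_k\rangle^{1-\sigma}
\qquad\text{for all }i.
\]
All differences $x_i-x_k$ have limits as $t\to1$, and for each $k$ only finitely
many of these limits lie in a given bounded set.
\end{theorem}

We now turn to cosmology, with $d=3$. Let $s$ be the cosmic time and let $a(s)>0$
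be a $C^1$ scale factor with $a(0)=1$. In comoving coordinates the equations read,
cf.\ \cite{Joyce},
\begin{equation}\label{Cosm}
\frac{d}{ds}\Big(a^2\frac{dx_i}{ds}\Big)
=-\frac\mu a\sum_j\frac{x_i-x_j}{(|x_i-x_j|^2+\varepsilon_s^2)^{3/2}} .
\end{equation}
The unit of length is the mean interparticle distance, so $\mu$ is the
gravitational constant times the initial mass density. The softening is either
comoving, $\varepsilon_s=\varepsilon$, or physical,
$\varepsilon_s=\varepsilon/a(s)$.

\begin{corollary}\label{Co}
Fix $a$ and an initial law satisfying (I1)--(I3). The conclusions of Theorem
\ref{Th1} hold for \eqref{Cosm} on the compact subintervals of $[0,s_0)$ in each of
the following cases.
\begin{itemize}
\item[(i)] $\mu,\varepsilon>0$ are arbitrary and $s_0>0$ is a sufficiently small
non-random number.
\item[(ii)] $s_0<\infty$ and $\mu_0$ are arbitrary, and
$\mu\leq\min\{\mu_0,c\varepsilon^2\}$ with a suitable $c=c(s_0,\mu_0)>0$.
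\item[(iii)] $s_0=\infty$, the function $a(s)e^{-Hs}$ lies between two positive
constants for some $H>0$, and $\mu$ is as in (ii).
\end{itemize}
In case (iii) the particles split into finite groups. As $s\to\infty$, the physical
distance $a|x_i-x_k|$ is $o(a)$ within a group, and it is asymptotic to a positive
multiple of $a$ for particles from different groups.
\end{corollary}
\begin{proof}
Put $\theta=\int_0^{s_0}a^{-2}ds$ and $t=\theta^{-1}\int_0^sa^{-2}ds'$. Then
\eqref{Cosm} becomes \eqref{Newton}, with the velocities multiplied by $\theta$ and
\[
f=-\theta^2\mu a\,x\,(|x|^2+\varepsilon_s^2)^{-3/2}.
\]
Thus $|\nabla^kf|\lesssim\theta^2\mu a|x|^{-2-k}$ and
$|f|\leq\theta^2\mu a\varepsilon_s^{-2}$. This gives (ii). It also gives (i), since
$\theta\to0$ as $s_0\to0$ and (I3) is preserved for $\theta\leq1$. In case (iii),
$\theta<\infty$ and $1-t$ is comparable to $a^{-2}$. Hence
$a\lesssim a^3\lesssim\gamma$, and \eqref{F1}, \eqref{F2} hold again. The groups
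are the classes of the relation $x_i-x_k\to0$, see Theorem \ref{Th2}.
\end{proof}

Case (iii) includes every spatially flat expanding Friedmann model with matter and
a positive cosmological constant. If the mass density and the softening length are
fixed, then $\varepsilon$ is proportional to the particle mass to the power $-1/3$.
So for Poissonian particles initially at rest in comoving coordinates, the
condition on $\mu$ says that the particle mass is small. We do not prove global
existence for arbitrary parameters, and we do not treat unsoftened forces or
initial data with long-range correlations.

\section{Proof of Theorem \ref{Th1}}\label{S4}

Most of the proof concerns the periodic system. In subsections
\ref{SSa}--\ref{SSe} we fix a large $L$, write $x_i$ for $x_i^L$, and let the
indices run over all particles of $\omega^L$. We first introduce the coarse
trajectories and single out the particles with atypical initial surroundings. Then
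we prove the key estimate by induction on scales and deduce bounds for $x^L$. In
subsections \ref{SSf} and \ref{SSg} we let $L\to\infty$.

Three constants will be chosen, in this order: a large $M$, a large $R_*$, and a
small $\eta$. We write $E=E_M$. In subsections \ref{SSa}--\ref{SSd} the implicit
constants do not depend on them or on $L$.

\subsection{Coarse trajectories}\label{SSa}

For $q\in\Rd$ and a scale $\ell\geq4$, let $Y_\ell(t,q)$ solve
\[
\ddot Y_\ell=F_{>\ell}(t,Y_\ell),\qquad Y_\ell(0,q)=q,\quad\dot Y_\ell(0,q)=0 .
\]
The tides along these trajectories are measured by
\begin{gather*}
\alpha_\ell(t,q)=\gamma(t)^{-1}\sup_{|y-Y_\ell(t,q)|\leq10\ell}
\big(\ell^{-1}|F_\ell|+|\nabla F_\ell|+\ell|\nabla^2F_\ell|\big)(t,y),\\
\beta_\ell(\cdot,q)=V\alpha_\ell(\cdot,q),\qquad
\Theta_\ell=\sum_{m>\ell}\beta_m .
\end{gather*}
By \eqref{Per}, $\alpha_\ell\leq C(\omega^L)/\ell$, so $\Theta_\ell$ is continuous.
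Also, $Y_\ell(t,q)-q$ is bounded uniformly in $\ell$, $t$ and $q$. We often omit
the argument $t$.

\begin{lemma}\label{Coarse}
Let $\Theta_\ell(t,q)\leq c_0$. Then the following holds on $[0,t]$:
\begin{align}
&|Y_\ell(q)-Y_{\ell'}(q)|\leq2\sum_{\ell<m\leq\ell'}m\beta_m(q)\leq2c_0\ell',
&&\ell'\geq\ell;\label{C1}\\
&|\nabla F_{>\ell}(y)|\leq\gamma\sum_{m>\ell}\alpha_m(q),
&&|y-Y_\ell(q)|\leq18\ell;\label{C2}\\
&|\nabla Y_\ell(p)-I|\leq2\Theta_\ell(q),\quad
|\nabla^2Y_\ell(p)|\leq2\sum_{m>\ell}\frac{\beta_m(q)}m,
&&|p-q|\leq16\ell.\label{C3}
\end{align}
If $p$ is any other point with $\Theta_\ell(t,p)\leq c_0$, then
\begin{equation}\label{C4}
|Y_\ell(t,p)-Y_\ell(t,q)|\geq0.97\,|p-q| .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that, up to some time, $|Y_m(q)-Y_{m'}(q)|\leq m'$ for all $m'>m\geq\ell$.
Then $B(Y_m(q),18m)\subset B(Y_{m'}(q),10m')$, so \eqref{C2} holds with any
$m\geq\ell$ in place of $\ell$. For $m>\ell$, the difference
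$z=Y_{m/2}(q)-Y_m(q)$ therefore satisfies
\[
|\ddot z|\leq\gamma m\alpha_m(q)+\gamma|z|\sum_{m'>m}\alpha_{m'}(q).
\]
Hence $\sup|z|\leq m\beta_m+c_0\sup|z|$, which yields \eqref{C1} and improves the
supposed bounds. Only finitely many of these bounds can fail. By continuity, they
all hold on $[0,t]$.

Next, as long as $Y_\ell$ maps $B(q,16\ell)$ into $B(Y_\ell(q),18\ell)$, the
variational equations give
\begin{align*}
\sup|\nabla Y_\ell-I|&\leq\Theta_\ell(q)\sup|\nabla Y_\ell|,\\
\sup|\nabla^2Y_\ell|&\leq c_0\sup|\nabla^2Y_\ell|
+\sup|\nabla Y_\ell|^2\sum_{m>\ell}\beta_m(q)/m .
\end{align*}
This yields \eqref{C3} and replaces $18\ell$ by $17\ell$, so continuity applies
again.

Finally, let $m\geq\ell$ be the least scale with $|p-q|\leq16m$. By \eqref{C3},
$|Y_m(p)-Y_m(q)|\geq0.98|p-q|$. If $m>\ell$, then $|p-q|>8m$, and by \eqref{C1} the
passage from $Y_m$ to $Y_\ell$ costs at most $4c_0m\leq c_0|p-q|$.
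\end{proof}

\subsection{Exceptional initial data}\label{SSb}

By a \emph{chain} we mean a sequence of scales $R_0<\dots<R_n\leq\sqrt L$,
$n\geq1$, such that
\begin{equation}\label{Chain}
R_*\leq R_0\leq e^{\sqrt{R_*}},\qquad(\log R_k)^2\leq R_{k-1}\leq(\log R_k)^3 .
\end{equation}
Every scale $R\in(e^{\sqrt{R_*}},\sqrt L]$ is the top of a chain: pass repeatedly
from $R$ to the least scale not smaller than $(\log R)^2$. To continue a chain
upwards, pass from $R$ to the largest scale not exceeding $e^{\sqrt R}$.

Fix a chain and put $R_{n+1}=\infty$. We define sets of particles $T_0,\dots,T_n$
recursively. A particle $i$ belongs to $T_k$ if at least one of the following
holds:
\begin{itemize}
\item[(a)] $q_i$ is not $\ell$-balanced for some scale $\ell\in(R_k,R_{k+1}]$;
\item[(b)] $|v_i|>R_k^{1-2\sigma}$;
\item[(c)] $k\geq1$, $i\in T_{k-1}$, and more than $R_k^{1-3\sigma}$ particles
$j\in T_{k-1}$ have $q_j\in B(q_i,R_k)$.
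\end{itemize}
Set $S_k=T_k\cup\dots\cup T_n$. If $i\notin S_k$, then $q_i$ is $\ell$-balanced for
all $\ell>R_k$. Since $S_{k-1}\setminus S_k\subset T_{k-1}\setminus T_k$, by (c) we
also have
\begin{equation}\label{Sparse}
\sum_{j\in S_{k-1}\setminus S_k}e^{-|q_j-q|/R_k}\lesssim R_k^{1-3\sigma},
\qquad q\in\Rd .
\end{equation}

\begin{lemma}\label{Prob}
Let $R_*$ be large. For every dyadic cube $Q$ of side $R_k$,
\[
\PP(q_i\in Q\text{ for some }i\in T_k)\leq\exp(-R_k^{4/5}).
\]
In particular, $\PP(S_n\neq\emptyset)\leq L^d\exp(-R_n^{4/5})$.
\end{lemma}
\begin{proof}
Put $R=R_k$. By \eqref{Bern}, the bound for cubes of side $L/2$, and (I3), cases
(a) and (b) have probability $\lesssim\exp(-R^{0.9})$. This settles $k=0$.

Let $k\geq1$ and $r=R_{k-1}$. Call a dyadic cube of side $\ell\in(r,R]$ defective
if it contains a point that is not $\ell$-balanced. Call a dyadic cube of side $r$
defective if it contains a particle satisfying (b) or (c) at level $k-1$. By
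\eqref{Bern} and induction, a cube of side $\ell$ is defective with probability at
most $p_\ell$, where $p_\ell=\exp(-\ell^{d-0.1})$ for $\ell>r$ and
$p_r=\exp(-r^{4/5})$.

By induction on $j<n$, membership of a particle in $T_j$ is determined by the data
within distance $101R_{j+1}$ of it. Hence the defectiveness of a cube of side
$\ell$ is determined by the data within distance $102\ell$ of the cube. Let $Q^*$
be the $R$-neighborhood of $Q$. As $R\leq\sqrt L$, (I2) shows that cubes of side
$\ell$ meeting $Q^*$ and lying at mutual distances at least $300\ell$ are defective
independently.

Outside an event of probability $\exp(-R^{0.9})$, all points of $Q^*$ are
$2R$-balanced. Assume this, and take $j\in T_{k-1}$ with $q_j\in Q^*$. Let $\ell$
be the largest scale in $(r,R]$ at which $q_j$ is not balanced, or $\ell=r$ if
there is none. The cube of side $\ell$ containing $q_j$ is defective. It contains
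$\lesssim\ell^d$ particles, because $q_j$ is $2\ell$-balanced. There are
$\lesssim\log R$ scales. So if (c) occurs in $Q$, then for some $\ell\in[r,R]$ at
least $R^{1-4\sigma}\ell^{-d}$ defective cubes of side $\ell$ meet $Q^*$. Among
them, $N=\lceil cR^{1-4\sigma}\ell^{-d}\rceil$ are $300\ell$-separated. By
\eqref{Chain}, $p_\ell\leq\exp(-(\log R)^{8/5})$, so the probability of this is at
most
\[
(CR^dp_\ell)^N\leq p_\ell^{N/2}\leq\exp(-cR^{0.9-4\sigma}).
\]
For $\ell=r$, the last step uses $r\leq(\log R)^3$. Since $0.9-4\sigma>4/5$,
summing over $\ell$ completes the proof.
\end{proof}

\subsection{Good and bad particles}\label{SSc}

From here to the end of subsection \ref{SSe} the arguments are deterministic. We
take $R_*$ so large that $R_*^{-\sigma}e^{4M}\leq c_0$. In this subsection,
$R=R_k$.

For $i\notin S_k$, let $\tau_k(i)\in(0,1]$ be the first time at which equality
occurs in one of the bounds
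\begin{equation}\label{Good}
\Theta_R(t,q_i)\leq R^{-\sigma}E(t),\qquad
|x_i(t)-Y_R(t,q_i)|\leq R^{1-\sigma}E(t),
\end{equation}
with $\tau_k(i)=1$ if this never happens. For $i\in S_k$, put $\tau_k(i)=-1$. The
particle $i$ is \emph{$k$-good} at time $t$ if $t\leq\tau_k(i)$. The remaining
particles are \emph{bad} and form the set $\cB_k(t)$. By $\cD_k(t)$ we denote the
set of those $i\notin S_k$ for which $\tau_k(i)\leq t$ and the second bound in
\eqref{Good} is an equality at time $\tau_k(i)$.

By \eqref{C4}, \eqref{Good} and Lemma \ref{Riem}, for every $y$ and
$\varrho\geq R$,
\begin{equation}\label{GoodN}
\#\{j\ k\text{-good}:x_j\in B(y,\varrho)\}\lesssim\varrho^d .
\end{equation}
By \eqref{C2}, as long as $i$ is $k$-good,
\begin{equation}\label{Dev}
|x_i-Y_R(q_i)|\leq2R^{1-2\sigma}+2V\big[\gamma^{-1}|F_{\leq R}(x_i)|\big].
\end{equation}

A bad particle disturbs the field at the place it has left and at the place where
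it is. Both are recorded by the set
\[
Z_k(j,t)=\{q_j\}\cup\{p:\Theta_R(t,p)\leq c_0,\ |Y_R(t,p)-x_j(t)|\leq20R\}.
\]
Lemma \ref{Coarse} gives the following properties.
\begin{itemize}
\item[(Z1)] The second set in this union has diameter at most $42R$. If $j$ is
$k$-good, this set contains $q_j$.
\item[(Z2)] If $\ell\leq R$, $\Theta_\ell(t,p)\leq c_0$ and
$|Y_\ell(t,p)-x_j(t)|\leq20\ell$, then $p\in Z_k(j,t)$. In particular,
$Z_{k-1}(j,t)\subset Z_k(j,t)$.
\item[(Z3)] If $i$ is $k$-good and $|x_i-x_j|\leq R$, then $q_i\in Z_k(j,t)$.
\end{itemize}

An \emph{$R$-weight} is a function $w>0$ such that $w(p)\leq e^{|p-q|/R}w(q)$ for
all $p,q$, and $\sum_jw(q_j)<\infty$. For such $w$ we set
\[
\Phi_k(w)(t)=\sum_{j\in\cB_k(t)}\ \sup_{Z_k(j,t)}w .
\]
This is a bounded function of $t$, since $Z_k(j,t)$ lies within a distance
$C(\omega^L)$ of $q_j$. The key estimate is the following.

\begin{proposition}\label{Main}
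For suitable $M$, $R_*$ and $\eta$, for every chain, every $k\leq n$ and every
$2R_k$-weight $w$,
\begin{equation}\label{Key}
\sum_{i\in\cD_k(t)}w(q_i)\leq R_k^{2\sigma}\,V\Phi_k(w)(t),\qquad t<1 .
\end{equation}
\end{proposition}

Its proof uses the next lemma, which bounds the tides in terms of their own past
and the bad particles.

\begin{lemma}\label{Field}
Let $\cG$ be any set of particles that are $k$-good at time $t$. For $i\in\cG$ and
$\ell>R$, put $J=\{j:|q_j-q_i|\leq16\ell\}$ and
\[
N_\ell(i)=\#\{j\notin\cG:\ j\in J\ \text{ or }\ |x_j-Y_\ell(q_i)|\leq11\ell\}.
\]
Then, at time $t$,
\[
\alpha_\ell(q_i)\lesssim\ell^{-2\sigma}+\frac{R^{1-\sigma}E}\ell
+\sum_{m>\ell}\frac\ell m\beta_m(q_i)
+\frac1{\ell^d}\sum_{j\in J\cap\cG}\ \sum_{R<m\leq\ell}\frac m\ell\beta_m(q_j)
+\frac{N_\ell(i)}{\ell^d}.
\]
\end{lemma}
\begin{proof}
Let $\gamma\varphi$ be one of $\ell^{-1}f_\ell$, $\nabla f_\ell$,
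$\ell\nabla^2f_\ell$. Then $\varphi$ is supported in $B(0,\ell)$ and has zero
integral. By \eqref{fl}, $|\varphi|\lesssim\ell^{-d}$ and
$|\nabla\varphi|\lesssim\ell^{-d-1}$. We have to estimate $\sum_j\varphi(y-x_j)$
for $|y-Y_\ell(q_i)|\leq10\ell$. Note that $\#J\lesssim\ell^d$.

For $j\in\cG$, \eqref{C1} and \eqref{Good} give
\begin{equation}\label{Devl}
|x_j-Y_\ell(q_j)|\leq R^{1-\sigma}E+2\sum_{R<m\leq\ell}m\beta_m(q_j)\leq3c_0\ell .
\end{equation}
By this and \eqref{C4}, the particles of $\cG\setminus J$ do not contribute to the
sum. Hence the sum differs from $\sum_{j\in J}\varphi(y-Y_\ell(q_j))$ by at most a
constant times the second, fourth and fifth terms of the claimed bound.

Now replace $Y_\ell$ by its affine Taylor polynomial $A$ at $q_i$. By \eqref{C3},
the error is bounded by the third term. The function $p\mapsto\varphi(y-A(p))$ is
supported in $B(q_i,16\ell)$, and it has zero integral because $A$ is affine. By
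Lemma \ref{Riem}, its sum over the points $q_j$ is $\lesssim\ell^{-2\sigma}$.
\end{proof}

\subsection{The induction on scales}\label{SSd}

Here we prove Proposition \ref{Main}.

\subsubsection{The lowest level}
Let $R=R_0$ and, for $i\notin S_0$, put
$n_i(t)=\#\{j\in\cB_0(t):q_i\in Z_0(j,t)\}$. By \eqref{F2}, \eqref{GoodN} and (Z3),
as long as $i$ is $0$-good,
\[
\gamma^{-1}|F_{\leq R}(x_i)|\leq\eta(CR^d+n_i).
\]
We take $\eta$ such that $\eta e^{d\sqrt{R_*}}$, and hence $\eta R^d$, is small.
Then \eqref{Dev} gives $\eta Vn_i(t)\geq1$ for $i\in\cD_0(t)$. By (Z1) and Lemma
\ref{Riem}, each $Z_0(j,t)$ contains $\lesssim R^d$ points $q_i$ with
$i\notin S_0$. Therefore
\[
\sum_{i\in\cD_0(t)}w(q_i)\leq\eta\sum_{i\notin S_0}w(q_i)Vn_i(t)
\lesssim\eta R^d\,V\Phi_0(w)(t),
\]
and \eqref{Key} follows for $k=0$. This is the only place where $\eta$ has to be
small.

\subsubsection{The excess tides}
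Let \eqref{Key} hold at level $k-1$. Put $r=R_{k-1}$ and $R=R_k$, and let $w$ be an
$R$-weight. Let $\cG(t)$ be the set of particles that are both $(k-1)$-good and
$k$-good, and set
\[
\cU(t)=\{i\notin S_k:\ \tau_{k-1}(i)<t,\ \tau_{k-1}(i)\leq\tau_k(i)\},\qquad
X(t)=\sum_{i\in\cU(t)}w(q_i).
\]
A particle outside $\cG(t)$ either lies in $\cB_k(t)$, or is $k$-good and lies in
$\cU(t)$. Hence, by (Z1) and (Z2),
\begin{equation}\label{Psi}
\Phi_{k-1}(w)\leq\sum_{j\notin\cG(t)}\ \sup_{Z_k(j,t)}w\lesssim\Psi,
\qquad\Psi:=X+\Phi_k(w).
\end{equation}

Until the end of this subsection, $\ell$ and $m$ range over the scales in $(r,R]$.
The size of the tides in the absence of bad particles is described by
\[
b_\ell=r^\sigma\ell^{-2\sigma}+R^{-\sigma}(\ell/R)^{1/2}.
\]
By summing geometric series we get
\begin{equation}\label{bl}
\sum_m\min\Big\{\frac\ell m,\frac m\ell\Big\}b_m\lesssim b_\ell,\qquad
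\sum_\ell b_\ell\lesssim r^{-\sigma},\qquad
\sum_\ell\ell b_\ell\lesssim R^{1-\sigma}.
\end{equation}
Define the excess
\[
\xi_\ell(t,i)=\big(\alpha_\ell(t,q_i)-Mb_\ell E(t)\big)_+\,\mathbf 1_{i\in\cG(t)},
\qquad e_\ell(\cdot,i)=V\xi_\ell(\cdot,i).
\]
The set $\cG(t)$ decreases with $t$. So \eqref{EM} yields
\begin{equation}\label{beta}
\beta_\ell(q_i)\leq M^{-1}b_\ell E+e_\ell(i),\qquad i\in\cG(t).
\end{equation}

Apply Lemma \ref{Field} at level $k-1$ to the set $\cG(t)$. By \eqref{Good}, the
scales above $R$ contribute at most $(\ell/R)R^{-\sigma}E\leq b_\ell E$ to its
third term. Its first two terms are at most $b_\ell E$ each. By \eqref{bl}, the
first summand in \eqref{beta} contributes $\lesssim b_\ell E$. For large $M$, all
this is absorbed by $Mb_\ell E$. We are left with
\begin{equation}\label{xi}
\xi_\ell(i)\lesssim\sum_{m>\ell}\frac\ell me_m(i)
+\frac1{\ell^d}\sum_{\substack{j\in\cG(t)\\|q_j-q_i|\leq16\ell}}\
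\sum_{m\leq\ell}\frac m\ell e_m(j)+\frac{N_\ell(i)}{\ell^d},\qquad i\in\cG(t).
\end{equation}
Set
\[
\cE=\sum_iw(q_i)\sum_\ell e_\ell(i),\qquad u=\sup_{i,\ell}\ w(q_i)\,\ell\,e_\ell(i).
\]
Fix $j\notin\cG(t)$. By \eqref{C4} and Lemma \ref{Riem}, it is counted in
$N_\ell(i)$ for $\lesssim\ell^d$ particles $i\in\cG(t)$. By (Z2), each of them
satisfies $w(q_i)\lesssim\sup_{Z_k(j,t)}w$. Thus \eqref{Psi} gives
\[
w(q_i)N_\ell(i)\lesssim\Psi,\qquad\sum_{i\in\cG(t)}w(q_i)N_\ell(i)\lesssim\ell^d\Psi .
\]
Likewise, each $j\in\cG(t)$ occurs in the middle term of \eqref{xi} for
$\lesssim\ell^d$ particles $i$, and these have $w(q_i)\lesssim w(q_j)$.
Consequently,
\begin{equation}\label{xi2}
\sum_iw(q_i)\sum_\ell\xi_\ell(i)\lesssim\cE+\Psi\log R,\qquad
w(q_i)\,\ell\,\xi_\ell(i)\lesssim u+\cE+\Psi .
\end{equation}

\subsubsection{The particles that are bad at the previous level}
A particle $i\in\cU(t)$ belongs to $S_{k-1}\setminus S_k$, or belongs to
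$\cD_{k-1}(t)$, or satisfies $\Theta_r(\tau,q_i)=r^{-\sigma}E(\tau)$ at
$\tau=\tau_{k-1}(i)$. In the last case $i\in\cG(\tau)$. By \eqref{Good}, \eqref{bl}
and \eqref{beta},
\[
r^{-\sigma}E(\tau)\leq(CM^{-1}r^{-\sigma}+R^{-\sigma})E(\tau)+\sum_\ell e_\ell(t,i).
\]
For large $M$ and $R_*$, this gives $\sum_\ell e_\ell(t,i)\geq r^{-\sigma}/2$.
Since $w$ is a $2r$-weight, the induction hypothesis and \eqref{Psi} now yield
\[
X\lesssim\sd(w)+r^{2\sigma}V\Psi+r^\sigma\cE,\qquad
\sd(w):=\sum_{j\in S_{k-1}\setminus S_k}w(q_j).
\]
We apply $V$ to \eqref{xi2} and combine the result with this bound. The bounded
function $W=X+r^\sigma\cE+u$ then satisfies
\[
W\lesssim\sd(w)+r^{2\sigma}\log R\cdot V\big[W+\Phi_k(w)\big].
\]
By \eqref{Chain}, $r^{2\sigma}\log R\leq(\log R)^{1.06}$. So \eqref{Gron} costs a
factor $\exp(C(\log R)^{0.53})$, which is smaller than any power of $R$. For large
$R_*$ we obtain
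\begin{equation}\label{W}
W\leq R^{\sigma/4}\big(\sd(w)+V\Phi_k(w)\big)
\end{equation}
for every $R$-weight $w$.

Next let $i\in\cD_k(t)\setminus\cU(t)$. Then $i\in\cG(\tau)$ for $\tau=\tau_k(i)$.
By \eqref{Devl} at level $k-1$, \eqref{bl} and \eqref{beta},
\[
R^{1-\sigma}E(\tau)\leq(r^{1-\sigma}+CM^{-1}R^{1-\sigma})E(\tau)
+2R\sum_\ell e_\ell(t,i).
\]
Hence $\sum_\ell e_\ell(t,i)\geq R^{-\sigma}/4$, and therefore
\begin{equation}\label{Almost}
\sum_{i\in\cD_k(t)}w(q_i)\leq X+4R^\sigma\cE
\lesssim R^{5\sigma/4}\big(\sd(w)+V\Phi_k(w)\big).
\end{equation}
It remains to remove the term $\sd(w)$.

\subsubsection{Removing the source term}
Let $i$ be $k$-good, and use the above with the weight $w_i(q)=e^{-|q-q_i|/R}$. We
estimate $F_{\leq R}(x_i)$. Consider the particles $j$ with $|x_j-x_i|\leq R$. By
(Z3) and \eqref{Psi}, at most $C\Psi$ of them lie outside $\cG(t)$. By (Z3) and
(Z1), those in $\cG(t)$ satisfy $w_i(q_j)\gtrsim1$.

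By \eqref{F2} and \eqref{GoodN} at level $k-1$, we have
$\gamma^{-1}|F_{\leq r}(x_i)|\lesssim r^d+\Psi$. Now let $r<\ell\leq R$. If no
particle of $\cG(t)$ lies in $B(x_i,\ell)$, then
$\gamma^{-1}|F_\ell(x_i)|\lesssim\Psi$ by \eqref{fl}. If $j$ is such a particle,
then $|x_i-Y_\ell(q_j)|\leq2\ell$ by \eqref{Devl}, and \eqref{xi2} gives
\[
\gamma^{-1}|F_\ell(x_i)|\leq\ell\alpha_\ell(q_j)\leq M\ell b_\ell E+C(u+\cE+\Psi).
\]
Summing over $\ell$ and using $r^d\leq R^{1-\sigma}$, we get
\[
\gamma^{-1}|F_{\leq R}(x_i)|\lesssim MR^{1-\sigma}E+\big(W+\Phi_k(w_i)\big)\log R .
\]
Insert this into \eqref{Dev}. Use \eqref{EM}, \eqref{W}, and the bound
$\sd(w_i)\lesssim R^{1-3\sigma}$ from \eqref{Sparse}. For large $M$ and $R_*$, the
result is
\[
|x_i-Y_R(q_i)|\leq\tfrac12R^{1-\sigma}E+R^{\sigma/2}\,V\Phi_k(w_i).
\]
If $i\in\cD_k(t)$, we apply this at time $\tau_k(i)$ and find that
$V\Phi_k(w_i)(t)\geq\frac12R^{1-3\sigma/2}\geq\sd(w_i)$. Thus \eqref{Almost} turns
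into
\begin{equation}\label{Loc}
\sum_{j\in\cD_k(t)}w_i(q_j)\lesssim R^{5\sigma/4}\,V\Phi_k(w_i)(t),
\qquad i\in\cD_k(t).
\end{equation}

Finally, let $w$ be a $2R$-weight and fix $t$. Choose $I\subset\cD_k(t)$ such that
the points $q_i$, $i\in I$, form a maximal $R$-separated family. Then
$\sum_{i\in I}w(q_i)w_i\lesssim w$ everywhere, and the reverse estimate holds at
the points $q_j$ with $j\in\cD_k(t)$. By (Z1), each $Z_k(j,s)$ is a union of at
most two sets on which every $w_i$ is constant up to a bounded factor. Hence
$\sum_{i\in I}w(q_i)\Phi_k(w_i)\lesssim\Phi_k(w)$. Multiply \eqref{Loc} by $w(q_i)$
and sum over $i\in I$. This gives \eqref{Key} with the coefficient
$CR^{5\sigma/4}\leq R^{2\sigma}$, and Proposition \ref{Main} is proved.\qed

\subsection{Bounds for the periodic system}\label{SSe}

\begin{lemma}\label{Top}
Let $S_n=\emptyset$ and $R=R_n$. Then all particles are $n$-good on $[0,1)$.
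Moreover, with $C$ independent of $L$ and of the chain, for all $t<1$, all $i,j$,
$y\in\Rd$ and $\varrho\geq1$,
\begin{gather}
|x_i-x_j-(q_i-q_j)|\leq C(R+|q_i-q_j|)^{1-\sigma},\label{T1}\\
\#\{j:x_j\in B(y,\varrho)\}\leq C(\varrho^d+R).\label{T2}
\end{gather}
\end{lemma}
\begin{proof}
By periodicity, $t_*=\min_i\tau_n(i)$ is attained. Fix $t_1\leq t_*$ with $t_1<1$.
On $[0,t_1]$ we have $\Phi_n=0$, so $\cD_n(t_1)=\emptyset$ by \eqref{Key}. Let $A$
be the supremum of $\alpha_\ell(t,q_i)/(R^\sigma\ell^{-2\sigma}E(t))$ over
$t\leq t_1$, $\ell>R$ and all $i$. It is finite by \eqref{Per}. Lemma \ref{Field},
applied to the set of all particles, and \eqref{EM} give $A\leq C_1(1+A/M^2)$ with
$C_1$ independent of $M$. For large $M$, we get $A\leq M$, and thus
\begin{equation}\label{T3}
\beta_\ell(t,q_i)\leq M^{-1}R^\sigma\ell^{-2\sigma}E(t),\qquad\ell>R,\quad t\leq t_1 .
\end{equation}
This makes the first bound in \eqref{Good} strict as well, if $M$ is large. Hence
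$t_*=1$. From now on $M$ is fixed, and constants may depend on it.

Let $\ell\geq R$ be the least scale with $|q_i-q_j|\leq16\ell$. By \eqref{Devl},
\eqref{C3} and \eqref{T3}, the left-hand side of \eqref{T1} is
$\lesssim R^\sigma\ell^{1-2\sigma}\leq\ell^{1-\sigma}$. This proves \eqref{T1}.

For $\varrho\geq R$, \eqref{T2} follows from \eqref{GoodN}. For $\varrho<R$, we use
subsection \ref{SSd} with $k=n$. By \eqref{GoodN}, the ball contains
$\lesssim\varrho^d+R_{n-1}^d\lesssim\varrho^d+R$ particles of $\cG(t)$. The number
of other particles within distance $R$ of any $x_i$ is $\lesssim\Psi$, taken with
the weight $w_i$. By \eqref{W} and \eqref{Sparse}, it is
$\lesssim R^{\sigma/4}R^{1-3\sigma}\leq R$.
\end{proof}

\subsection{Comparison of two solutions}\label{SSf}

Fix a particle $o$ of $\omega$, and write $p_i=q_i-q_o$ and $z_i=x_i-x_o$. Suppose
that $q_o$ is $\ell$-balanced, and that $|z_j-p_j|\leq\Delta\leq\ell$ whenever
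$|p_j|\leq2\ell$ or $|z_j|\leq2\ell$. Replacing $z_j$ by $p_j$ and using \eqref{fl}
and Lemma \ref{Riem}, we then get
\begin{equation}\label{Tide}
|\nabla F_\ell(x_o+y)|\lesssim\gamma\,(\Delta/\ell+\ell^{-2\sigma}),\qquad|y|\leq\ell .
\end{equation}

\begin{lemma}\label{Stab}
Fix $T<1$, $K\geq1$, $\varkappa\in[1-\sigma,1)$ and $\nu\in[1,2)$, and let $L$ be a
sufficiently large scale. Let $x$ and $\tilde x$ be solutions on $[0,T]$ whose
initial data coincide in $B(q_o,L/4)$. Assume that each of them has the following
properties:
\begin{itemize}
\item[(H1)] $|z_j-p_j|\leq K(\log L)^2\langle p_j\rangle^\varkappa$ for all $j$;
\item[(H2)] every ball of radius $\varrho\geq1$ centered in $B(0,L)$ contains at
most $K(\varrho^d+(\log L)^\nu)$ points $z_j$;
\item[(H3)] $q_o$ is $\ell$-balanced for all $\ell\geq L/64$.
\end{itemize}
Then $|z_i-\tilde z_i|\leq L^{-\delta}$ on $[0,T]$ whenever $|p_i|\leq L^\delta$,
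where $\delta=(1-\varkappa)/10$.
\end{lemma}
\begin{proof}
Constants here may depend on $T,K,\varkappa,\nu$ and $f$. Put
\[
\Lambda=L/64,\qquad\theta=\frac{1+\varkappa}2,\qquad
\rho_j=|p_j|+(\log L)^{4/(1-\varkappa)},\qquad
\epsilon=(\log L)^2L^{\varkappa-\theta}.
\]
By (H1), $|z_j-p_j|\leq\rho_j/10$, and the same holds for $\tilde z$. Define
\[
u(t)=\max_{|p_j|\leq L/4}\ \rho_j^{-\theta}\,|z_j(t)-\tilde z_j(t)| .
\]
By (H1), the terms with $|p_j|>\Lambda/2$ are $\lesssim\epsilon$. Let
$|p_i|\leq\Lambda/2$, so that $|z_i|,|\tilde z_i|\leq\Lambda$. We estimate
$\ddot z_i-\ddot{\tilde z}_i$ scale by scale.

By \eqref{Tide}, the scales $\ell>\Lambda$ contribute in total
$\lesssim(\log L)^2L^{\varkappa-1}\rho_i\lesssim\epsilon\rho_i^\theta$.

A scale $\ell\leq\Lambda$ contributes
\[
\sum_j\big(G(z_i,z_j)-G(\tilde z_i,\tilde z_j)\big),\qquad
G(z,z')=f_\ell(t,z-z')-f_\ell(t,-z').
\]
Here $f_{\leq2}$ plays the role of $f_2$; its gradient is bounded on $[0,T]$. By
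(H2), the sum has $\lesssim\ell^d+(\log L)^\nu$ nonzero terms. In each of them
$|p_j|\leq L/4$ and $\rho_j\lesssim\rho_i+\ell$. If $\ell\leq\rho_i$, each term is
$\lesssim\ell^{-d}\rho_i^\theta u$. If $\ell>\rho_i$, we use
$|\nabla_zG|\lesssim\ell^{-d}$ and $|\nabla_{z'}G|\lesssim\ell^{-d-1}|z|$. Each
term is then
\[
\lesssim(\ell^{-d}\rho_i^\theta+\ell^{-d-1}\rho_i\ell^\theta)\,u
\lesssim\ell^{-d}\rho_i^\theta u .
\]
So the scales $\ell\leq\Lambda$ contribute in total
$\lesssim(\log L)^\nu\rho_i^\theta u$.

We conclude that $u\lesssim\epsilon+(\log L)^\nu Vu$. Since $\nu<2$, \eqref{Gron}
yields
\[
u\lesssim\epsilon\exp\big(C(\log L)^{\nu/2}\big)\leq L^{-(1-\varkappa)/3}.
\]
For $|p_i|\leq L^\delta$ we have $\rho_i^\theta\leq2L^\delta$, and the claim
follows.
\end{proof}

\subsection{The infinite volume limit}\label{SSg}

We can now complete the proof of Theorem \ref{Th1}. For each large scale $L$, take
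a chain with $(\log L)^{3/2}\leq R_n\leq2(\log L)^{3/2}$. By Lemma \ref{Prob},
\[
\PP(S_n\neq\emptyset)\leq L^d\exp(-(\log L)^{6/5}).
\]
By this, \eqref{Bern} and the Borel--Cantelli lemma, almost surely $S_n=\emptyset$
for all large $L$, and $q_o$ is $\ell$-balanced in $\omega$ for all large $\ell$.
We fix such an $\omega$ and any $T<1$. Constants may now depend on both.

By Lemma \ref{Top}, $x^L$ and $x^{2L}$ satisfy (H1)--(H3) with
$\varkappa=1-\sigma$ and $\nu=3/2$. By Lemma \ref{Stab}, $z_i^L$ converges
uniformly on $[0,T]$ to some $z_i$. With $\delta=\sigma/10$ and some $L_1$, we have
\begin{equation}\label{Rate}
|z_i^L-z_i|\lesssim L^{-\delta},\qquad|p_i|\leq L^\delta,\quad L\geq L_1 .
\end{equation}
Put $x_i(t)=z_i(t)+q_o+tv_o$. After $\delta$ is decreased, \eqref{Rate} becomes the
estimate stated in the theorem.

We check that $x$ is tempered. Given $j$, let $L'\geq L_1$ be the least scale with
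$|p_j|\leq(L')^\delta$. For $L\leq L'$ use (H1). For $L>L'$ use (H1) at $L'$ and
\eqref{Rate}. This gives
\begin{equation}\label{Unif}
|z_j^L-p_j|\lesssim\langle p_j\rangle^{1-\sigma/2}
\end{equation}
uniformly in $j$ and $L\geq L_1$, and hence also for $z_j$. Given $y$ and
$\varrho$, choose $L\geq L_1$ comparable to $(2+|y|+\varrho)^{1/\delta}$ such that
$z_j\in B(y,\varrho)$ implies $|p_j|\leq L^\delta$. By \eqref{Rate} and \eqref{T2},
the number of such $j$ is
\[
\lesssim\varrho^d+\log^{3/2}(2+|y|+\varrho)\lesssim\varrho^d+\log^{3/2}(2+|y|).
\]

Next we check \eqref{Rel}. The point $q_o$ is $\ell$-balanced in $\omega^L$ for all
$\ell\geq\ell_1$, with $\ell_1$ independent of large $L$. Indeed, for
$\ell\leq\sqrt L$ this property is the same as in $\omega$, and for larger $\ell$
it follows from $S_n=\emptyset$. By \eqref{Tide} and \eqref{Unif}, for fixed $i$
and large $\ell$, the scale $\ell$ contributes $O(\ell^{-\sigma/2})$ to
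$\ddot z_i^L$, uniformly in $L$ and $t\leq T$. The same bound holds for the
corresponding term built from $x$. Each fixed scale involves only finitely many
particles, uniformly in $L$, by \eqref{Unif}. Thus $\ddot z_i^L$ converges
uniformly to the right-hand side of \eqref{Rel} with $k=o$, and $x$ is a solution.

Finally, let $\tilde x$ be any tempered solution on $[0,T]$. For suitable
$K,\varkappa,\nu$, both $\tilde x$ and $x^L$ satisfy (H1)--(H3) for all large $L$.
By Lemma \ref{Stab}, $z_i^L\to\tilde z_i$. Hence $\tilde z_i=z_i$ for all $i$.\qed

\section{Proof of Theorem \ref{Th2}}\label{S5}

The bounds of Lemma \ref{Top} are uniform in $t<1$, but they depend on $L$ through
$R_n$. We remove this dependence by descending along a chain.

Fix a large scale $r$. For large $L$, take a chain that contains $r$, say $r=R_l$,
and ends at its first member $R_n\geq(\log L)^{3/2}$. This is possible because then
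$R_n\leq\exp((\log L)^{3/4})\leq\sqrt L$. For the periodic system, set
\[
w^k(q)=e^{-|q|/R_k},\qquad\phi_k=\sup_{t<1}\Phi_k(w^k)(t),\qquad
\sd_k=\sum_{j\in T_{k-1}}w^k(q_j).
\]
Since $w^{k-1}\leq w^k$, \eqref{Psi} and \eqref{W} give
$\phi_{k-1}\leq R_k^\sigma(\sd_k+\phi_k)$. If $S_n=\emptyset$, then $\phi_n=0$ by
Lemma \ref{Top}. As $\prod_{j\leq k}R_j^\sigma\leq R_k$, in this case we obtain
\[
\phi_l\leq\sum_{k>l}R_k\,\sd_k .
\]
The number of particles in a dyadic cube of side $R_{k-1}$ has $L^2$ norm
$\lesssim R_{k-1}^d$. By Lemma \ref{Prob} and the Cauchy--Schwarz inequality,
$\EE\,\sd_k\lesssim R_k^d\exp(-\frac12R_{k-1}^{4/5})$. Since
$R_k\leq\exp(R_{k-1}^{1/2})$, it follows that
\[
\EE\sum_{k>l}R_k\,\sd_k\lesssim\exp(-\tfrac14r^{4/5}).
\]
If $\phi_l<e^{-1}$, then all particles with $|q_i|\leq r$ are $l$-good on $[0,1)$.
By \eqref{Good} and \eqref{C3}, their relative displacements are then at most
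$Cr^{1-\sigma}$. By Markov's inequality,
\[
\PP\Big(\sup_{t<1}\ \max_{|q_i|,|q_j|\leq r}|x_i^L-x_j^L-(q_i-q_j)|>Cr^{1-\sigma}\Big)
\lesssim\exp(-\tfrac14r^{4/5})+\PP(S_n\neq\emptyset).
\]
The last term vanishes as $L\to\infty$. If the event on the left occurs for $x$ in
place of $x^L$, then by Theorem \ref{Th1} it occurs for $x^L$ for all large $L$. By
Fatou's lemma, its probability for $x$ is $\lesssim\exp(-\frac14r^{4/5})$. The
Borel--Cantelli lemma, applied along the scales $r$, now gives the estimate stated
in the theorem.

By this estimate, only finitely many $z_j$ ever enter a given bounded set. Fix $i$
and a sufficiently large scale $\ell_1$. By \eqref{F2}, the scales up to $\ell_1$
contribute $O(\gamma)$ to $\ddot z_i$. By \eqref{Tide}, a scale $\ell>\ell_1$
contributes $O(\gamma\ell^{-\sigma})$. Thus $|\ddot z_i|\leq C_i\gamma$ on $[0,1)$.
Hence $|\dot z_i(t)|=O((1-t)^{-1/2})$ is integrable, and $z_i$ has a limit as
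$t\to1$. The limits obey the same estimate, so only finitely many of them lie in a
bounded set.\qed

\end{document}
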